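\documentclass[journal,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\bth}{\hat{\boldsymbol{\theta}}}
\newcommand{\btt}{\tilde{\boldsymbol{\theta}}}
\newcommand{\bvt}{\boldsymbol{\vartheta}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Or}{\mathsf{O}}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

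\begin{document}
\title{Optimal Oracle Inequalities for Cluster-Seeking James-Stein Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cluster-seeking James-Stein estimator of a Gaussian mean $\bt\in\R^n$ splits the observations into intervals and shrinks each group towards its own attractor. Srinath and Venkataramanan showed that a hybrid of a fixed number of such estimators has nearly the smallest loss among them, with a deviation bound that weakens as $\norm{\bt}$ grows. We determine the optimal form of this result. Our benchmark is an oracle that sees both $\bt$ and the data and then chooses the best $L$ clusters, attractors and shrinkage factors. We construct one estimator whose loss, for unit noise variance and with probability at least $1-e^{-x}$, exceeds that of the oracle by at most an absolute constant times
\[
L\log^2\Big(e+\frac nL\Big)+x\log\Big(e+\frac nx\Big)\Big[\log\log\Big(e^e+\min\Big\{L,\frac nx\Big\}\Big)\Big]^2 .
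\]
This holds for every $\bt\in\R^n$ and $x\ge1$, simultaneously for all $L$. A matching lower bound holds for every estimator, all $3\le L\le n$, and all $x$ above an absolute constant, so even the iterated logarithm is necessary. In particular, the minimax excess risk is of order $L\log^2(e+n/L)$. For fixed $L\ge2$, the best exponent for a normalized excess loss $\epsilon$ is of order $n\epsilon/\log(e+1/\epsilon)$.
\end{abstract}

\begin{IEEEkeywords}
Shrinkage estimators, oracle inequalities, large deviations, compound decisions, minimax lower bounds
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{S}{uppose} that $\bt\in\R^n$ is to be estimated from a single observation
\[
\by=\bt+\bw,\qquad \bw\sim\mathcal N(\mathbf 0,\sigma^2\mathbf I),
\]
with $\sigma$ known. The vector $\bt$ is deterministic and otherwise arbitrary. An estimator $\bth$ has loss $\norm{\bth-\bt}^2$ and risk $R(\bt,\bth)=\E\norm{\bth-\bt}^2$.

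The estimators of James and Stein \cite{JS} and Lindley \cite{Lindley} shrink all observations towards one point. They gain little over $\by$ when the entries of $\bt$ form several distant groups. Srinath and Venkataramanan \cite{SV} therefore cut the real line at data-dependent points and give each resulting cluster its own attractor. From their estimators $\bth_{JS_1},\dots,\bth_{JS_L}$, with $1,\dots,L$ clusters, they select a hybrid $\bth_{JS_{H,L}}$ by comparing loss estimates. Their main guarantee \cite[Theorems 2 and 4]{SV} is that, for fixed $L$ and some constants $K,k>0$,
\begin{equation}\label{eq:SV}
\PP\Big(\norm{\bth_{JS_{H,L}}-\bt}^2-\min_{m\le L}\norm{\bth_{JS_m}-\bt}^2\ge n\epsilon\Big)
\le K\exp\Big(-\frac{nk\min(\epsilon^2,1)}{\max(\norm{\bt}^2/n,1)}\Big).
\end{equation}
They also show that the excess risk is at most $o(n)$ if $\norm{\bt}^2/n$ stays bounded, and they ask how the maximal number of clusters should be chosen.

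What is the best inequality of the form \eqref{eq:SV} that any estimator can satisfy? We study this question for a stronger benchmark, which involves no particular recipe for the clusters or attractors. Let $\cA_L$ be the set of functions on $\R$ that are affine on each member of some partition of $\R$ into at most $L$ intervals. Let $\cC_L\subset\cA_L$ consist of the functions whose slopes all lie in $[0,1]$; we call them \emph{$L$-cluster rules}. Writing $t(\by)=(t(y_1),\dots,t(y_n))$, define the oracle loss and the excess loss by
\[
\Or_L=\min_{t\in\cC_L}\norm{t(\by)-\bt}^2,\qquad
\cE_L(\bth)=\norm{\bth-\bt}^2-\Or_L .
\]
The minimizing rule may depend on both $\bt$ and $\by$. For each $\by$ and $m\le L$, the vector $\bth_{JS_m}$ equals $t(\by)$ for some $t\in\cC_L$. Hence
\begin{equation}\label{eq:stronger}
\Or_L\le\min_{m\le L}\norm{\bth_{JS_m}-\bt}^2,
\end{equation}
however the partitions and bandwidths in \cite{SV} are tuned.

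Our results are the following.
\begin{itemize}
\item We construct a cluster-seeking estimator that chooses its number of clusters from the data, and bound $\cE_L$ for all $L$ at once with no condition on $\bt$ (Theorem \ref{thm:upper}). For fixed $L$ and fixed confidence, the excess loss is $O(\log^2n)$, whereas \eqref{eq:SV} gives $O(\sqrt n+\norm{\bt})$.
\item We prove that this bound is optimal up to an absolute constant, jointly in the dimension, the number $L\ge3$ of clusters and the confidence level (Theorem \ref{thm:lower}).
\item We deduce the optimal order of the large deviation exponent for every $L\ge2$ (Corollary \ref{cor:exp}).
\end{itemize}
The guarantees are for a new estimator, not for the hybrid of \cite{SV}. Its first step is a minimum-distance problem, for which we do not claim an efficient algorithm.

\subsection{Related work}

George \cite{George} and Leung and Barron \cite{LB} combine estimators attached to subspaces that are fixed in advance. Oracle inequalities in deviation for fixed families of affine estimators are proved in \cite{DRXZ,Bellec}, and Bellec and Zhang \cite{BZ} treat selection among finitely many Lipschitz estimators by unbiased risk estimation. These results do not cover cluster rules, which are discontinuous in $\by$.

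Empirical Bayes methods compete in risk with the best coordinatewise rule, under conditions on the range, moments or tails of the means \cite{BG,JZ}; see \cite{GIKL,HM} for recent developments. For compactly supported priors, Chen and Wu \cite{CW} attain the total regret $(\log n/\log\log n)^2$, which matches the lower bound of Polyanskiy and Wu \cite{PW}. Here we restrict the number of clusters instead of the means, and we compare realized losses at every confidence level.

Several earlier ideas enter the proofs. Bounding the derivative of a difference of Gaussian mixtures by their Hellinger distance $h$ goes back to Jiang and Zhang \cite{JZ}. Chen and Wu \cite{CW} do this through weighted Bernstein inequalities, and obtain the regret bound $h^2\log(1/h)(\log\log(1/h))^2$ for subgaussian priors. Our Lemma \ref{lem:local} is a local inequality of this type without tail conditions. Lemma \ref{lem:count} then shows that its iterated logarithm is costly only if the oracle already uses many clusters nearby or would gain from using more. Our first step is a minimum-distance estimator in the tradition of \cite{Yatracos}; see also \cite{CL}. The second is penalized least squares \cite{BM}, analyzed by a midpoint comparison in the spirit of \cite{Audibert}. One lower bound perturbs a Gaussian prior, as in \cite{PW}. Another is modeled on the logarithmic growth of the Markov constant for the weight $e^{-|v|}$ \cite{NT}.

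Section \ref{sec:pilot} introduces a pilot estimator, and Section \ref{sec:hybrid} turns it into a cluster-seeking estimator. Section \ref{sec:lower} states the lower bounds. The theorems are proved in Section \ref{sec:proofs}, Section \ref{sec:conc} concludes, and the appendices prove the lemmas.

\subsection{Notation}

The symbols $c,C$ denote positive absolute constants that may change from line to line. We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The standard normal density and distribution function are $\varphi$ and $\Phi$. To \emph{clip} a number at level $a$ is to project it onto $[-a,a]$. For $z>0$ put
\[
\Lambda(z)=\log(e+n/z),\qquad \pen(z)=z\Lambda(z)^2,\qquad
\lambda(L,x)=\log\log\big(e^e+\min\{L,n/x\}\big),
\]
\[
\Psi_n(L,x)=\pen(L)+x\Lambda(x)\lambda(L,x)^2 .
\]
Except in the statements of the theorems and the corollary we take $\sigma=1$. The general case follows by rescaling.

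\section{A pilot estimator}\label{sec:pilot}

To compare two cluster rules one needs to know $\ip{\bt}{g(\by)}$, where $g$ is their difference. We first construct a vector $\btt$ that can replace $\bt$ in all such inner products. It need not be close to $\bt$ in norm.

For $\bvt\in\R^n$ let
\[
f_{\bvt}(z)=\sum_{i=1}^n\varphi(z-\vartheta_i),\qquad
\norm{g}_{\bvt}^2=\norm{g(\by)}^2+\int g^2f_{\bvt}.
\]
For a fixed piecewise affine $g$, continuous or not, we have $\E\sum_ig(y_i)=\int gf_{\bt}$ and $\E\ip{\bw}{g(\by)}=-\int gf_{\bt}'$. The following definition asks a candidate vector to reproduce these identities approximately.

\begin{defi}
Let $x\ge1$. A vector $\bvt$ is \emph{$x$-compatible} with $\by$ if, for every integer $m\ge1$, every $g\in\cA_m$ and every set $S$ of at most $m$ indices,
\begin{align}
\Big(\sum_ig(y_i)-\int gf_{\bvt}\Big)^2&\le C_0D\,\norm g_{\bvt}^2,\label{eq:T1}\\
\Big(\ip{\by-\bvt}{g(\by)}+\int gf'_{\bvt}\Big)^2&\le C_0D\Lambda(D)\,\norm g_{\bvt}^2,\label{eq:T2}\\
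\sum_{i\in S}(y_i-\vartheta_i)^2&\le C_0D,\label{eq:T3}
\end{align}
where $D=D(m,x)=m\Lambda(m)+x$.
\end{defi}

\begin{lemma}\label{lem:compat}
There is an absolute constant $C_0$ such that, for all $\bt\in\R^n$ and $x\ge1$, the vector $\bt$ is $x$-compatible with $\by$ with probability at least $1-e^{-x}$.
\end{lemma}
See Appendix \ref{app:compat} for the proof.

Fix this $C_0$. Let $X(\bvt,\by)\in[1,\infty]$ be the least $x$ for which $\bvt$ is $x$-compatible, and define the pilot by
\begin{equation}\label{eq:pilot}
\btt\in\arg\min_{\bvt\in\R^n}X(\bvt,\by).
\end{equation}
By dominated convergence, it suffices to test functions $g$ with rational breakpoints and coefficients. Thus $X$ is Borel, and it is lower semicontinuous in $\bvt$. Its finite sublevel sets in $\bvt$ are bounded by \eqref{eq:T3}. A minimizer therefore exists and can be chosen measurably \cite{BP}. The conditions weaken as $x$ grows, so $\btt$ is $x$-compatible whenever $\bt$ is.

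The main step of the paper is the following deterministic statement.

\begin{lemma}\label{lem:key}
Suppose that $\bt$ and $\btt$ are $x$-compatible with $\by$. Let $1\le L\le M$ be integers, and put $U=\pen(M)+x\Lambda(x)$ and $\Delta=\Or_L-\Or_{7M}$. Then every $g\in\cA_M$ satisfies
\[
\ip{\btt-\bt}{g(\by)}^2\lesssim\norm{g(\by)}^2\Big(U+\sqrt{U\Delta}+x\Lambda(x)\lambda(L,x)^2\Big).
\]
\end{lemma}
The proof occupies Appendices \ref{app:key}--\ref{app:count}. The quantity $\Delta$ is what the oracle would gain from more clusters. An estimator that is free to use more clusters can pay for the term $\sqrt{U\Delta}$ out of this gain.

\section{A James-Stein estimator with any number of clusters}\label{sec:hybrid}

For a constant $A>0$, let
\begin{equation}\label{eq:est}
(\hat L,\hat t)\in\arg\min_{m\ge1,\ t\in\cC_m}\Big\{\norm{t(\by)-\btt}^2+A\pen(m)\Big\},\qquad \bth_\star=\hat t(\by).
\end{equation}
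For each $m$, the vectors $t(\by)$ form a finite union of closed convex sets, and no new vectors appear for $m>n$. So the minimum is attained with $\hat L\le n$. Ties are broken by a fixed ordering of the splits of the sorted data. Given $\btt$, dynamic programming solves \eqref{eq:est} in $O(n^3)$ arithmetic operations.

\begin{thm}\label{thm:upper}
There are absolute constants $A,C$ such that, for all $n\ge1$ and all $\bt\in\R^n$, the estimator \eqref{eq:est} has the following properties.
\begin{enumerate}[(1)]
\item For every $x\ge1$, with probability at least $1-e^{-x}$,
\[
\norm{\bth_\star-\bt}^2\le\min_{1\le L\le n}\big\{\Or_L+C\sigma^2\Psi_n(L,x)\big\}.
\]
\item Its risk satisfies
\[
R(\bt,\bth_\star)\le\min_{1\le L\le n}\big\{\E\,\Or_L+C\sigma^2L\log^2(e+n/L)\big\}.
\]
\end{enumerate}
\end{thm}
We prove the theorem in Section \ref{sec:pfupper}.

\begin{rem}
By \eqref{eq:stronger}, both parts remain true with $\min_{m\le L}\norm{\bth_{JS_m}-\bt}^2$ in place of $\Or_L$. For fixed $L$, part (2) thus replaces the $o(n)$ remainder of \cite{SV} by $O(\log^2n)$ and removes the condition on $\norm{\bt}$. The estimator needs no bandwidth, confidence level or maximal number of clusters.
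\end{rem}

\section{Lower bounds and the optimal exponent}\label{sec:lower}

\begin{thm}\label{thm:lower}
There are absolute constants $c,x_0>0$ such that every estimator $\bth$ satisfies the following.
\begin{enumerate}[(1)]
\item For $3\le L\le n$ and $x\ge x_0$,
\[
\sup_{\bt\in\R^n}\PP\big(\cE_L(\bth)\ge c\sigma^2\Psi_n(L,x)\big)>e^{-x}.
\]
For $L=2$ the same holds with $x\Lambda(x)$ in place of $\Psi_n(L,x)$.
\item For $3\le L\le n$,
\[
\sup_{\bt\in\R^n}\big\{R(\bt,\bth)-\E\,\Or_L\big\}\ge c\sigma^2L\log^2(e+n/L).
\]
\end{enumerate}
\end{thm}
The proof, in Section \ref{sec:pflower}, uses only oracle rules whose slopes are all $0$ or all $1$. The lower bounds therefore persist if all clusters must share one shrinkage factor, as they do in \cite{SV}.

By the second parts of the two theorems, the normalized minimax excess risk over $\R^n$ tends to zero if and only if $L=o(n)$. The first parts give the optimal replacement for \eqref{eq:SV}.

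\begin{corr}\label{cor:exp}
Let
\[
I_L(\epsilon)=\frac{\epsilon}{\log(e+1/\epsilon)\,\big[\log\log(e^e+\min\{L,1/\epsilon\})\big]^2}.
\]
There are absolute constants $c,C$ such that, for $2\le L\le n$ and $\epsilon\ge C\pen(L)/n$,
\[
e^{-CnI_L(\epsilon)}\le\inf_{\bth}\sup_{\bt}\PP\big(\cE_L(\bth)\ge n\sigma^2\epsilon\big)
\le\sup_{\bt}\PP\big(\cE_L(\bth_\star)\ge n\sigma^2\epsilon\big)\le e^{-cnI_L(\epsilon)}.
\]
\end{corr}
\begin{proof}
For $x=\kappa nI_L(\epsilon)$ with $\kappa>0$, the definitions give
\[
\frac{\kappa\,n\epsilon}{\log^3(e+\kappa)}\lesssim x\Lambda(x)\lambda(L,x)^2\lesssim\kappa\log^3(e+1/\kappa)\,n\epsilon .
\]
Apply Theorem \ref{thm:upper} with a small absolute $\kappa$ and Theorem \ref{thm:lower} with a large one. The condition on $\epsilon$ absorbs the term $\pen(L)$. It also makes $x$ large enough for both theorems, because $nI_L(\epsilon)\gtrsim n\epsilon/\pen(1)$ when $\epsilon\ge1/n$.
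\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Mathematical preliminaries}

With $r=n/z$ we have $-z\Lambda'(z)=r/(e+r)$ and $\Lambda(z)\ge1+r/(e+r)$. Hence $z\Lambda(z)$ and $\pen(z)$ are increasing. Both are subadditive, since $\Lambda$ decreases. For $\omega\ge1$ we also have
\begin{equation}\label{eq:conj}
m\Lambda(m)\le m\omega^2+m\log(1+ne^{-\omega^2}/m)\le m\omega^2+ne^{-\omega^2}.
\end{equation}
The kernel $p(v)=1/(1+v^2)$ satisfies
\begin{equation}\label{eq:p}
|p'|\le p,\qquad p(v+s)\le2(1+s^2)p(v),\qquad\sum_{j\in\mathbb Z}p(v-j)p(j-s)\lesssim p(v-s).
\end{equation}

\begin{fact}[Data processing]\label{fact:kl}
For probability measures $P,Q$ and any event $B$, $\mathrm{KL}(P\|Q)\ge P(B)\log(1/Q(B))-\log2$.
\end{fact}

\begin{fact}[Harmonic measure, see \cite{GM}]\label{fact:hm}
Let $0<s<T$, and let $\varpi$ be the harmonic measure at $v+\ii s$ of the upper half-disc with center $v\in\R$ and radius $T$. It is a probability measure on the boundary, symmetric about the line $\re z=v$. The arc has mass $(4/\pi)\arctan(s/T)$. On the diameter, its density at $r$ is at most $P_s(r-v)$, where $P_s(r)=s/(\pi(r^2+s^2))$. Every entire function $u$ satisfies $\log|u(v+\ii s)|\le\int\log|u|\,d\varpi$.
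\end{fact}

\subsection{Proof of Theorem \ref{thm:upper}}\label{sec:pfupper}

By Lemma \ref{lem:compat}, we may work on the event that $\bt$, and hence $\btt$, is $x$-compatible. Fix $L$ and write $\lambda=\lambda(L,x)$. Let $L_*$ minimize $\Or_m+2A\pen(m)$ over $m\ge1$, and let $t_*\in\cC_{L_*}$ attain $\Or_{L_*}$. Put
\[
G=\Or_L+2A\pen(L)-\Or_{L_*}-2A\pen(L_*)\ge0,\qquad M=L+L_*+\hat L,\qquad g=\hat t-t_*\in\cA_M .
\]

Let $\delta=\norm{\hat t(\by)-\btt}^2-\norm{t_*(\by)-\btt}^2$. In \eqref{eq:est}, compare $\hat t$ first with $t_*$ and then with $(\hat t+t_*)/2\in\cC_{\hat L+L_*}$. The parallelogram identity and subadditivity give
\[
\delta\le A\pen(L_*)-A\pen(\hat L),\qquad \tfrac12\delta\le-\tfrac14\norm{g(\by)}^2+A\pen(L_*).
\]
Adding half of the first inequality to the second, we obtain
\begin{align}
\norm{\bth_\star-\bt}^2-\Or_{L_*}&=\delta+2\ip{\btt-\bt}{g(\by)}\notag\\
&\le\Big[2\ip{\btt-\bt}{g(\by)}-\tfrac14\norm{g(\by)}^2\Big]+\tfrac32A\pen(L_*)-\tfrac12A\pen(\hat L).\label{eq:basic}
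\end{align}
By Lemma \ref{lem:key}, the bracket is at most
\[
C\big(U+\sqrt{U\Delta}+x\Lambda(x)\lambda^2\big)\le\Delta/56+C'\pen(M)+C'x\Lambda(x)\lambda^2,
\]
where $C'$ does not depend on $A$. The choice of $L_*$ gives $\Delta\le G+2A\pen(7M)\le G+14A\pen(M)$. Take $A=4C'$. The bracket is then at most
\[
G+\tfrac12A\big(\pen(L)+\pen(L_*)+\pen(\hat L)\big)+C'x\Lambda(x)\lambda^2 .
\]
Substituting in \eqref{eq:basic} and using the definition of $G$ yields
\[
\norm{\bth_\star-\bt}^2\le\Or_L+\tfrac52A\pen(L)+C'x\Lambda(x)\lambda^2 .
\]
The event did not depend on $L$, so part (1) follows. For $x\ge1$ we have $\Lambda(x)\lambda^2\lesssim\Lambda(1)^2\le\pen(L)$. Thus $\PP(\cE_L(\bth_\star)>Cx\pen(L))\le e^{-x}$, and integration proves part (2). \hfill$\square$

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:pflower}

We construct priors under which every estimator satisfies the following statements, for $x\ge1$.
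\begin{enumerate}[(a)]
\item If $L\ge2$, then $\cE_L\gtrsim x\Lambda(x)$ with probability at least $e^{-Cx}$.
\item If $3\le L\le n$, then $\cE_L\gtrsim\pen(L)$ with probability at least $c$, and $\E\,\cE_L\gtrsim\pen(L)$.
\item If $\min\{L,n/x\}$ exceeds a large absolute constant, then under one of two priors, $\cE_L\gtrsim x\Lambda(x)\lambda(L,x)^2$ with probability at least $e^{-Cx}$.
\end{enumerate}
When (c) does not apply, $\lambda(L,x)\lesssim1$. The theorem follows by using (a) and (c) with $x/(2C)$ in place of $x$, since a supremum over $\bt$ is at least any prior average.

\subsubsection{Proof of (a)}
Let the $\theta_i$ be independent and uniform on $\{-a,a\}$, where $a\ge1$. Suppose that exactly $m$ observations fall in $B=(-1/a,1/a]$. Define $\bt^\pm(\by)$ by $\theta_i^\pm=\pm a$ if $y_i\in B$, and $\theta_i^\pm=a\operatorname{sign}(y_i)$ otherwise. Each of these two vectors has $\Or_2=0$. They are $2a\sqrt m$ apart, so $\bth(\by)$ has loss at least $ma^2$ for one of them. Integrating a common lower bound on the joint densities of $(\bt^\pm(\by),\by)$ gives
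\[
\PP(\cE_L\ge ma^2)\ge\binom nm\alpha^m\,\Phi(a-1/a)^{n-m},\qquad\alpha=\tfrac12\int_B\varphi(|y|+a)\,dy .
\]
Here $\alpha\gtrsim\varphi(a)/a$ and $\Phi(a-1/a)\ge\exp(-C\varphi(a)/a)$. If $x\le n$, take $m=\lceil x\rceil$ and choose $a$ with $\varphi(a)/a=\varphi(1)x/n$. If $x>n$, take $m=n$ and $a^2=x/n$. In both cases $ma^2\asymp x\Lambda(x)$, and $\binom nm\ge(n/m)^m$ shows that the probability is at least $e^{-Cx}$.

\subsubsection{Proof of (b)}
Let $N_0$ be a large absolute constant. Suppose first that $n/L\le N_0$, so that $\pen(L)\asymp L$. Take $\theta_i\sim\mathcal N(iB,1)$ independently for $i<L$, and set the other entries to zero. As $B\to\infty$ we have $\PP(\Or_L=0)\to1$, and $\E\,\Or_L\to0$ because $\Or_L\le\norm{\bw}^2$. The posterior of the first $L-1$ entries is Gaussian with covariance $\mathbf I/2$. Among balls of a given radius, it gives the most mass to the one centered at its mean. So every loss is stochastically at least $\chi^2_{L-1}/2$, and (b) follows.

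Now let $n/L>N_0$. Split the coordinates into $m=\lfloor(L-1)/2\rfloor$ blocks, each of size at least $n/L$. In each block we hide a small perturbation of a wide Gaussian prior at a random place.

\emph{The prior for one block.} For a block of size $N$, put
\[
G_0=\mathcal N(0,N),\qquad\gamma=\frac N{N+1},\qquad\omega^2=\frac{\log N}8,\qquad\eta^2=\frac{c_0\omega^3}{\sqrt N},
\]
where $c_0$ is a small constant. Fix a smooth $\chi\ge0$, compactly supported in $(0,1)$, such that the Schwartz function $\psi(z)=\int\sin(sz)\chi(s)\,ds$ has $\psi'(0)=2$. For $\xi\in\{1,\dots,\lfloor\sqrt N\rfloor\}$ let
\[
a_\xi(\theta)=\eta\int\sin\big(s\omega(\theta/\gamma-\xi)\big)e^{s^2\omega^2/(2\gamma)}\chi(s)\,ds,\qquad r_\xi(y)=\eta\psi(\omega(y-\xi)).
\]
Since $|a_\xi|\lesssim\eta e^{\omega^2}$, we have $|a_\xi|\le1/2$ for large $N$. Let $G_\xi$ be the probability measure proportional to $(1+a_\xi)G_0$. Draw $\xi$ uniformly, and then draw the $N$ means independently from $G_\xi$.

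Under $G_0$, the posterior of $\theta_i/\gamma$ is $\mathcal N(y_i,1/\gamma)$, so the posterior mean of $a_\xi(\theta_i)$ is $r_\xi(y_i)$. The marginal density under $G_\xi$ is therefore proportional to $1+r_\xi$ times the $\mathcal N(0,N+1)$ density. Given $(\xi,\by)$, the $w_i$ are independent. Their variances are at most $3$, since the posterior density is at most three times the one under $G_0$. By Tweedie's formula their means are
\begin{equation}\label{eq:tweedie}
\E[w_i\mid\xi,\by]=\frac{y_i}{N+1}-d_\xi(y_i),\qquad d_\xi=\frac{r_\xi'}{1+r_\xi}.
\end{equation}

\emph{The oracle gains.} Choose $c_1>0$ with $\psi'\ge1$ on $[0,c_1]$, and let $I=(\xi,\xi+c_1/\omega]$. On $I$, the right side of \eqref{eq:tweedie} is at most $-c\eta\omega$. The number $N_I$ of observations in $I$ is binomial with mean of order $\sqrt N/\omega$. By Chebyshev's inequality, for large $N$ we have, with probability at least $3/4$,
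\begin{equation}\label{eq:gain}
Y:=\frac1{N_I}\Big(\sum_{y_i\in I}w_i\Big)^2\gtrsim\eta^2\omega\sqrt N\asymp\log^2N .
\end{equation}
(We set $Y=0$ if $N_I=0$.) Adding the best constant on $I$ to the identity rule reduces its loss by $Y$.

\emph{No estimator gains.} We claim that every unit vector $\mathbf e=\mathbf e(\by)$ satisfies
\begin{equation}\label{eq:nogain}
\E\ip{\mathbf e}{\bw}^2\lesssim1.
\end{equation}
By \eqref{eq:tweedie} and the variance bound, and since $\E\norm{\by}^2\lesssim N^2$, it suffices to bound $\E\ip{\mathbf e}{d_\xi(\by)}^2$. Put
\[
A_\xi=\sum_ie_i^2\,p(\omega(y_i-\xi))\le1,\qquad Z_\xi=\sum_ip(\omega(y_i-\xi)).
\]
Then $\ip{\mathbf e}{d_\xi(\by)}^2\lesssim\eta^2\omega^2A_\xi Z_\xi$, $\sum_\xi A_\xi\lesssim1$, and $\E Z_\xi^2\lesssim N/\omega^2$. Let $\E_0$ denote expectation under $G_0$. Since $\E_0r_\xi(y_1)^2\lesssim c_0\omega^2/N$, the likelihood ratio of $\by$ under $G_\xi$ and $G_0$ has second moment at most $e^{Cc_0\omega^2}\le N^{1/4}$ for small $c_0$. Two applications of the Cauchy-Schwarz inequality give
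\[
\E A_\xi\le N^{1/8}\Big(\frac1{\lfloor\sqrt N\rfloor}\sum_\xi\E_0A_\xi^2\Big)^{1/2}\lesssim N^{-1/8},\qquad
\E\ip{\mathbf e}{d_\xi(\by)}^2\lesssim\eta^2\omega\sqrt N\,N^{-1/16}\lesssim1 .
\]
This proves \eqref{eq:nogain}.

\emph{Combining the blocks.} Use independent priors in the blocks, and translate the $j$th by $jB$. For large $B$, with probability at least $7/8$ no observation falls in the interval $I$ of another block. A rule with $2m+1\le L$ pieces then gives $\Or_L\le\norm{\bw}^2-\sum_jY_j$. In all cases $\Or_L\le\norm{\bw}^2$.

If $\mathbf e_j$ is the direction of $\bth-\by$ in block $j$, then $\norm{\bth-\bt}^2\ge\norm{\bw}^2-\sum_j\ip{\mathbf e_j}{\bw_j}^2$. Conditioning on the other blocks, \eqref{eq:nogain} shows that the last sum has mean at most $Cm$. It is thus at most $8Cm$ with probability at least $7/8$. With probability at least $1/2$, at least half of the blocks satisfy \eqref{eq:gain}. Since $m\log^2(n/L)\asymp\pen(L)$, both claims in (b) follow for large $N_0$.

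\subsubsection{Proof of (c)}
Let $k$ be the largest integer with $256^k\le\min\{L,n/x\}$. Then $k$ is large and $\log k\asymp\lambda(L,x)$. We perturb a two-point prior so that its Bayes rule changes quickly between the two groups.

\emph{An exponential sum with a large derivative.} Let
\[
S(v)=4k\sinh\frac v{4k},\qquad q(v)=\prod_{j=1}^k\Big(1+\frac{\ii S(v)}{16j}\Big).
\]
This is a linear combination of functions $e^{\alpha v}$ with real $|\alpha|\le1/4$. The moduli of its coefficients sum to at most $\prod_j(1+k/j)\le4^k$. From $|S(v)|\le|v|e^{|v|/(4k)}$ and the product formula for $\sinh$,
\[
|q(v)|^2\le e^{|v|/2+\pi|v|/16}\le e^{3|v|/4}.
\]
On $[-1,1]$ we have $|q|\ge1$ and $\operatorname{Im}(q'/q)=\sum_j16jS'/(256j^2+S^2)\gtrsim\log k$. So the real or the imaginary part of $q$, which we call $q_0$, has $|q_0'|\gtrsim\log k$ on a set $B\subset[-1,1]$ of measure at least one. Write $4^{-k}q_0=q_+-q_-$, where $q_\pm$ have nonnegative coefficients with sum at most one. Define discrete positive measures $\tau_\pm$ on $[-1,1]$ by
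\[
h_\pm(v)=\cosh v+q_\pm(v)=\int e^{\alpha v}\,\tau_\pm(d\alpha).
\]
Note that $\cosh v\le h_\pm(v)\le3\cosh v$ and $|h_\pm'|\le h_\pm$.

\emph{The two priors.} Choose $a\ge1$ with $ne^{-a^2/2}/a=16^kx$. Since $16^k\le\sqrt{n/x}$, we have $a^2\asymp\Lambda(x)$. Let $G_\pm$ put mass $\kappa_\pm e^{a^2\alpha^2/2}\tau_\pm(\{\alpha\})$ at $a\alpha$, where $\kappa_\pm\asymp e^{-a^2/2}$ is the normalizing constant. The marginal densities and posterior means are
\[
f_\pm(y)=\kappa_\pm\varphi(y)h_\pm(ay),\qquad s_\pm(y)=a\,h_\pm'(ay)/h_\pm(ay).
\]
We need three estimates, in which $v=ay$. First, $f_+/f_-$ is proportional to $1+4^{-k}q_0/h_-$, so
\begin{equation}\label{eq:klc}
n\,\mathrm{KL}(f_+\|f_-)\le n\operatorname{Var}_{f_-}(f_+/f_-)\lesssim x\int\frac{q_0(v)^2}{\cosh v}\,dv\lesssim x .
\end{equation}
Second, for $v\in B$,
\begin{equation}\label{eq:sepc}
|s_+-s_-|=a4^{-k}\,\frac{|q_0'-q_0h_-'/h_-|}{h_+}\gtrsim a4^{-k}\log k .
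\end{equation}
Third, $h_\pm'/h_\pm$ is $1$-Lipschitz, since its derivative is the variance of a distribution on $[-1,1]$. It differs from $\operatorname{sign}v$ by $O(e^{-3|v|/4})$. Approximate it by constants on $L-2$ equal subintervals of $[-\log L,\log L]$, and by $\operatorname{sign}v$ outside. Since $nf_+(y)\,dy\lesssim16^kx\,e^{|v|}dv$, this gives step functions $t_\pm\in\cC_L$ with
\begin{equation}\label{eq:appc}
n\int(t_\pm-s_\pm)^2f_+\lesssim16^kxa^2\big(L^{-1}\log^2L+L^{-1/2}\big)\lesssim xa^2 .
\end{equation}

\emph{Change of measure.} Under $P_\pm$, draw the $y_i$ independently from $f_+$, and then draw each $\theta_i$ from the $G_\pm$-posterior given $y_i$. The law of $\by$ is the same for both signs. The number of $i$ with $ay_i\in B$ is binomial with mean of order $16^kx$. By \eqref{eq:sepc} and \eqref{eq:appc}, with probability at least $0.9$,
\[
\norm{s_+(\by)-s_-(\by)}\gtrsim a\sqrt x\log k,\qquad\max_\pm\norm{t_\pm(\by)-s_\pm(\by)}\lesssim a\sqrt x .
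\]
For one of the signs, with probability at least $0.45$, these bounds hold together with $\norm{\bth-s_\pm(\by)}\gtrsim a\sqrt x\log k$. Fix that sign and drop the subscript. Then
\[
\cE_L\ge\norm{\bth-s(\by)}^2-\norm{t(\by)-s(\by)}^2-2\ip{\bth-t(\by)}{\bt-s(\by)}.
\]
Given $\by$, the inner product has mean zero and variance at most $a^2\norm{\bth-t(\by)}^2$. It is therefore at most $2a\norm{\bth-t(\by)}$ with conditional probability at least $3/4$. For large $k$ we conclude that $P(\cE_L\ge cxa^2\log^2k)\ge1/3$.

Let $Q$ be the actual law of $(\bt,\by)$ under the product prior of the chosen sign. Then $\mathrm{KL}(P\|Q)$ is either zero or $n\,\mathrm{KL}(f_+\|f_-)$. By \eqref{eq:klc} and Fact \ref{fact:kl}, the same event has $Q$-probability at least $e^{-Cx}$. This proves (c). \hfill$\square$

\section{Concluding remarks}\label{sec:conc}

For $3\le L\le n$, the cost of competing with the best $L$-cluster rule is now known up to absolute constants, both in risk and in deviation. One estimator attains it for all $L$, all confidence levels and all $\bt$.

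Two questions remain. For $L=2$ our bounds match when $x\ge\max\{x_0,\log n\}$, which includes the large deviation regime of \cite{SV}, but at a fixed confidence level they leave a gap between $\log n$ and $\log^2n$. The other question is whether the pilot \eqref{eq:pilot} can be replaced by a fast procedure with practical constants. Any replacement that satisfies the conclusion of Lemma \ref{lem:key} whenever $\bt$ is $x$-compatible would inherit Theorem \ref{thm:upper}.

\appendices

\section{Proof of Lemma \ref{lem:compat}}\label{app:compat}

Fix $m$ and $x$, and let $D=D(m,x)\ge m+x$. We use four events, each of which fails with probability at most $e^{-D}/4$. Summing over $m\ge1$ then proves the lemma.

We use the classical symmetrization by an independent copy $\by^*=\bt+\bw^*$. For a fixed function $\alpha:\R\to[-1,1]$, let
\[
Z=\sup_{g\in\cA_m}\frac{\big(\sum_i[\alpha(w_i)g(y_i)-\alpha(w_i^*)g(y_i^*)]\big)^2}{\norm{g(\by)}^2+\norm{g(\by^*)}^2},
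\]
with $0/0=0$. Exchanging $w_i$ and $w_i^*$ shows that the law of $Z$ is unchanged if the summands are multiplied by independent random signs $\varepsilon_i$. Condition on $(\bw,\bw^*)$. The $2n$ points can be split into at most $m$ intervals in at most $\binom{2n+m}m\le e^{Cm\Lambda(m)}$ ways. For each split, the vector of summands lies in a subspace of dimension at most $2m$, and its squared norm is at most twice the denominator. So the signed version of $Z$ is at most $2\max_\Pi\norm{\Pi\boldsymbol\varepsilon}^2$, where $\Pi$ runs over the projections onto these subspaces. With $\boldsymbol\zeta$ standard Gaussian,
\[
\E e^{\norm{\Pi\boldsymbol\varepsilon}^2/4}=\E e^{\ip{\Pi\boldsymbol\zeta}{\boldsymbol\varepsilon}/\sqrt2}\le\E e^{\norm{\Pi\boldsymbol\zeta}^2/4}\le2^m .
\]
Hence $\E e^{Z/8}\le e^{CD}$. By Jensen's and Markov's inequalities, $\E[Z\mid\bw]\lesssim D$ outside an event of probability $e^{-D}/4$. The conditional Cauchy-Schwarz inequality then gives, for all $g\in\cA_m$,
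\begin{equation}\label{eq:sym}
\Big(\sum_i\alpha(w_i)g(y_i)-\E\sum_i\alpha(w_i^*)g(y_i^*)\Big)^2\le\E[Z\mid\bw]\,\norm g_{\bt}^2\lesssim D\norm g_{\bt}^2 .
\end{equation}
The choice $\alpha=1$ gives \eqref{eq:T1}.

For \eqref{eq:T2}, put $\kappa^2=4\Lambda(D)$ and write $w_i=\kappa\alpha(w_i)+r_i$, where the first term is $w_i$ clipped at level $\kappa$. The clipped part is controlled by \eqref{eq:sym}. For the remainder, $\E e^{r_i^2/4}\le1+Ce^{-\kappa^2/4}\le1+CD/n$. So $\E\norm{\mathbf r}^2\lesssim D$, and $\norm{\mathbf r}^2\lesssim D$ outside an event of probability $e^{-D}/4$. By Cauchy-Schwarz, $\ip{\mathbf r}{g(\by)}$ and its expectation are then both $O(\sqrt D\norm g_{\bt})$.

For \eqref{eq:T3}, let $m'=\min\{m,n\}$. Then $\E\max_{|S|\le m}\exp(\sum_{i\in S}w_i^2/4)\le\binom n{m'}2^{m'/2}\le e^{CD}$, and Markov's inequality applies. \hfill$\square$

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

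Write $\lambda=\lambda(L,x)$, and put
\[
\omega^2=\Lambda(M+x),\qquad H=M\omega^2+x,\qquad\beta=1+\frac{\Delta}{H\omega^2},\qquad W=\sqrt\beta\,H+x\lambda^2 .
\]
Since $H\omega^2\le U$ and $\omega^2\le\Lambda(x)$, it suffices to prove
\begin{equation}\label{eq:goal}
\ip{\btt-\bt}{g(\by)}^2\lesssim\omega^2W\norm{g(\by)}^2 .
\end{equation}
We have $ne^{-\omega^2}\le M+x$, so \eqref{eq:conj} gives
\begin{equation}\label{eq:D}
D(m,x)\le m\omega^2+2(M+x).
\end{equation}
In particular, $D\lesssim H$ and $D\Lambda(D)\lesssim H\omega^2$ whenever $m\lesssim M$.

\emph{Step 1: rescaling.} From now on, functions are written in the variable $v=\omega y$. Let $\bv=\omega\by$, and let $N$ be the counting measure of its entries. Put
\[
f(v)=\omega^{-1}f_{\bt}(v/\omega),\qquad\tilde f(v)=\omega^{-1}f_{\btt}(v/\omega),\qquad u=f-\tilde f,
\]
and let $\mu,\tilde\mu$ be the measures with densities $f,\tilde f$. The intervals $Q_j=(j,j+1]$, $j\in\mathbb Z$, are called \emph{cells}. For $g$ with $O(M)$ affine pieces, \eqref{eq:T1} and \eqref{eq:T2} give
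\begin{equation}\label{eq:tests}
\Big|\int g\,dN-\int gf\Big|\lesssim\sqrt H\norm g_{\bt},\qquad
\Big|\ip{\bw}{g(\bv)}+\omega\int gf'\Big|\lesssim\omega\sqrt H\norm g_{\bt},
\end{equation}
where now $\norm g_{\bt}^2=\int g^2\,d(N+\mu)$. If $B$ is a union of $O(M)$ intervals, the first bound gives $(\sqrt{N(B)}-\sqrt{\mu(B)})^2\lesssim H$. Integrating over the level sets of $g^2$, we get
\begin{equation}\label{eq:norms}
\int g^2d\mu\lesssim\int g^2dN+H\norm g_\infty^2,\qquad\int g^2dN\lesssim\int g^2d\mu+H\norm g_\infty^2 .
\end{equation}
The same statements hold for $\btt$, with $\tilde\bw=\by-\btt$ in place of $\bw$.

Let $d(B)=(\sqrt{\mu(B)}-\sqrt{\tilde\mu(B)})^2$. Given any disjoint intervals $B_1,\dots,B_m$, apply \eqref{eq:T1} to the step function equal to $(N(B_l)-\mu(B_l))/(N(B_l)+\mu(B_l))$ on $B_l$ and to zero elsewhere. This gives $\sum_l(\sqrt{N(B_l)}-\sqrt{\mu(B_l)})^2\le C_0D(2m+1,x)$, and likewise for $\tilde\mu$. By \eqref{eq:D}, there is an absolute $C_1$ such that
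\begin{equation}\label{eq:hell}
\sum_{l=1}^md(B_l)\le C_1(m\omega^2+M+x).
\end{equation}
Let $z_j$ be the supremum of $\big(\sum_B[d(B)-C_1\omega^2]\big)_+$ over all finite partitions of $Q_j$ into intervals $B$. Applying \eqref{eq:hell} to partitions of several cells at once shows that $\sum_jz_j\le C_1(M+x)$.

\emph{Step 2: a slowly varying floor for $f$.} Define
\[
\rho(v)=\sum_{j\in\mathbb Z}z_j\,p(v-j)+e^{-\omega^2}\sum_{l=1}^n\big[p(v-\omega\theta_l)+p(v-\omega\tilde\theta_l)\big],\qquad b=\omega^2+\rho,\qquad F=f+b .
\]
By \eqref{eq:p},
\begin{equation}\label{eq:rho}
|\rho'|\le\rho,\qquad b(v+s)\le2(1+s^2)b(v),\qquad\sum_j\rho(j)\asymp\int\rho\lesssim M+x .
\end{equation}
Let $r\in\{1,2,3\}$. For $|z|\le2\omega$ we have $|\varphi^{(r)}(z)|\lesssim\omega^r\varphi(z)$, and for $|z|>2\omega$ we have $|\varphi^{(r)}(z)|\lesssim e^{-\omega^2}p(\omega z)$. Also $\varphi(z)\lesssim\omega^2p(\omega z)$ for all $z$. Therefore
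\begin{equation}\label{eq:deriv}
|f^{(r)}|\lesssim f+\rho,\qquad|\tilde f^{(r)}|\lesssim\tilde f+\rho,\qquad f\lesssim\omega e^{\omega^2}\rho .
\end{equation}
So $b$, $F$, $f+\rho$ and $\tilde f+\rho$ have bounded logarithmic derivatives. Each varies by at most a constant factor on an interval of bounded length. For $v\in Q_j$, since $d(Q_j)\le C_1\omega^2+z_j$, it follows that
\[
\tilde f(v)\lesssim\tilde\mu(Q_j)+\rho(j)\lesssim\mu(Q_j)+d(Q_j)+\rho(j)\lesssim F(v).
\]
As $|\varphi(z+\ii s)|=\varphi(z)e^{s^2/2}$, the entire function $u$ satisfies
\begin{equation}\label{eq:growth}
|u(v+\ii s)|\lesssim F(v)\,e^{s^2/(2\omega^2)}.
\end{equation}

\emph{Step 3: local errors.} Let $V=\log f$ and $k(v)=\log(F(v)/b(v))$, and write $k_j=k(j)$. By \eqref{eq:deriv}, $0\le k\lesssim\omega^2$, and $k$ is Lipschitz with an absolute constant $C_2\ge1$. If $k_j\ge8C_2$, let
\[
J_j=\{v:|v-j|\le k_j/(2C_2)\}.
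\]
Within distance one of $J_j$ we have $3k_j/8\le k\le2k_j$, and hence $f\ge b$. Call $j$ \emph{curved} if $k_j\ge8C_2$ and $V''(v)>1/k_j$ for some $v\in J_j$. Put
\[
\Gamma_j=\begin{cases}\log k_j&\text{if $j$ is curved},\\1&\text{otherwise},\end{cases}
\qquad h_j=\int_{Q_j}\frac{u^2}F,\qquad e_j=\int_{Q_j}\frac{(u')^2}F .
\]
The next two lemmas are proved in Appendices \ref{app:local} and \ref{app:count}.

\begin{lemma}\label{lem:local}
For every $j$, $\ h_j+e_j\lesssim\Gamma_j^2\big(\omega^2\sum_{i\in\mathbb Z}p(i)\Gamma_{j+i}+\rho(j)\big)$.
\end{lemma}

\begin{lemma}\label{lem:count}
For every set $S$ of at most $3M$ integers, $\ \sum_{j\in S}\big(\omega^2\Gamma_j^3+\Gamma_j^2\rho(j)\big)\lesssim W$.
\end{lemma}

Use $\Gamma_j^2\Gamma_{j+i}\le\Gamma_j^3+\Gamma_{j+i}^3$ in Lemma \ref{lem:local}, and apply Lemma \ref{lem:count} to $S$ and its translates. This gives
\begin{equation}\label{eq:sum}
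\sum_{j\in S}(h_j+e_j)\lesssim W\qquad\text{whenever }|S|\le3M .
\end{equation}

\emph{Step 4: proof of \eqref{eq:goal}.} We may assume that $\norm{g(\bv)}=1$. Let $\bar g\in\cA_{3M}$ be $g$ clipped at level $H^{-1/2}$. The vector $(g-\bar g)(\bv)$ has norm at most one and fewer than $H$ nonzero entries. Since $\btt-\bt=\bw-\tilde\bw$, condition \eqref{eq:T3} with $m=\lceil H\rceil$ bounds its inner product with $\btt-\bt$ by $C\omega\sqrt H$. By \eqref{eq:norms}, $\int\bar g^2(f+\tilde f)\lesssim1$. Hence \eqref{eq:tests} gives
\[
|\ip{\btt-\bt}{g(\bv)}|\le\omega\Big|\int\bar gu'\Big|+C\omega\sqrt H .
\]
It remains to show that $|\int\bar gu'|\lesssim\sqrt W$.

Let $S$ index the cells that contain a breakpoint of $\bar g$, so that $|S|\le3M$. Let $\Omega$ be the union of these cells and their neighbors. By \eqref{eq:rho},
\[
\int_\Omega\bar g^2F\lesssim1+H^{-1}\int_\Omega b\lesssim1 .
\]
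The Cauchy-Schwarz inequality and \eqref{eq:sum} give $\sum_{j\in S}|\int_{Q_j}\bar gu'|\lesssim\sqrt W$.

The other cells form at most $3M+1$ maximal intervals $I$. On the interior of each, $\bar g$ is affine with some slope $s_I$, and
\[
\int_I\bar gu'=[\bar gu]_{\partial I}-s_I\big(\mu(I)-\tilde\mu(I)\big).
\]
Boundary terms at infinity vanish. A finite endpoint $a$ of $I$ separates a cell $Q_j$ with $j\in S$ from a cell $Q\subset I\cap\Omega$. We have $u(a)^2\lesssim\int_{Q_j}(u^2+u'^2)\lesssim F(a)(h_j+e_j)$. Since $\bar g$ is affine inside $Q$, its limit at $a$ from $Q$ satisfies $\bar g(a)^2F(a)\lesssim\int_Q\bar g^2F$. By Cauchy-Schwarz and \eqref{eq:sum}, the boundary terms sum to $O(\sqrt W)$.

Finally, $s_I^2\lesssim\int_Q\bar g^2$ for every cell $Q\subset I$. Since $f+\tilde f+2\rho$ varies by a bounded factor on $Q$,
\[
\sum_Is_I^2\big(\mu(I)+\tilde\mu(I)\big)\lesssim\int\bar g^2(f+\tilde f+2\rho)\lesssim1 .
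\]
So the slope terms sum to at most $C(\sum_Id(I))^{1/2}$, which is $O(\sqrt H)$ by \eqref{eq:hell}. This proves \eqref{eq:goal}. \hfill$\square$

\section{Proof of Lemma \ref{lem:local}}\label{app:local}

Let $R=p*(u^2/F)$, which is a bounded function. We first prove the Bernstein-type inequality
\begin{equation}\label{eq:bern}
e_j\lesssim\Gamma_j^2\big(R(j)+b(j)\big).
\end{equation}
Let $T=\max\{2,k_j/(4C_2)\}$. Take $|v-j|\le2$ and $0<s\le1/\Gamma_j$, and let $\varpi$ be the harmonic measure of Fact \ref{fact:hm}. We claim that
\begin{equation}\label{eq:weight}
\int\log F(\re z)\,d\varpi(z)\le\log F(v)+C .
\end{equation}
If $k_j<8C_2$, then $T=2$, and the claim holds because $\log F$ is Lipschitz. If $j$ is curved, it holds for the same reason, since $s\le1/\log k_j$ gives
\[
\int|\re z-v|\,d\varpi\le\frac s\pi\log\Big(1+\frac{T^2}{s^2}\Big)+\frac{4s}\pi\lesssim1 .
\]
In the remaining case $[v-T,v+T]\subset J_j$, where $F\le2f$ and $V''\le1/k_j$. For $r$ in this interval,
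\[
\log F(r)\le\log2+\log F(v)+V'(v)(r-v)+\frac{(r-v)^2}{2k_j}.
\]
The linear term integrates to zero by symmetry, and $\int(\re z-v)^2d\varpi\lesssim sT\lesssim k_j$. This proves \eqref{eq:weight}.

We have $k(v)\lesssim T\lesssim\omega^2$. So on the arc, \eqref{eq:growth} gives $|u(z)|^2/F(\re z)\le e^{CT}b(v)$. Let $\phi=u^2/F$ on the diameter and $\phi=b(v)$ on the arc. The arc has mass $O(1/T)$, so Fact \ref{fact:hm} and \eqref{eq:weight} give
\[
\log|u(v+\ii s)|^2\le\int\log\phi\,d\varpi+\log F(v)+C .
\]
By Jensen's inequality,
\begin{equation}\label{eq:strip}
|u(v+\ii s)|^2\lesssim F(v)\big[(P_s*(u^2/F))(v)+b(v)\big].
\end{equation}
Put $\eta=1/\Gamma_j\le1$. The estimate $|u'(r)|^2\lesssim\eta^{-4}\iint_{|z-r|<\eta}|u|^2$ for analytic functions, together with $|u(\bar z)|=|u(z)|$, yields
\[
e_j\lesssim\eta^{-3}\int_0^\eta\int_{j-1}^{j+2}\frac{|u(v+\ii s)|^2}{F(v)}\,dv\,ds .
\]
Since $\int_{j-1}^{j+2}P_s(v-r)\,dv\lesssim p(j-r)$ for $0<s\le1$, \eqref{eq:strip} now gives \eqref{eq:bern}.

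It remains to bound $R$. Let $K\ge1$ be a constant to be chosen, and divide $Q_j$ into $r=\lceil K\Gamma_j\rceil$ equal intervals $B$. The Poincar\'e inequality gives $\int_Bu^2\le r(\int_Bu)^2+r^{-2}\int_Bu'^2$. Moreover,
\[
\Big(\int_Bu\Big)^2\le2d(B)\big(\mu(B)+\tilde\mu(B)\big)\lesssim d(B)F(j)/r .
\]
By the definition of $z_j$ and by \eqref{eq:bern},
\[
h_j\lesssim r\omega^2+z_j+r^{-2}e_j\lesssim K\Gamma_j\omega^2+b(j)+K^{-2}R(j),
\]
with constants independent of $K$. Multiply by $p(i-j)$ and sum over $j$. By \eqref{eq:p}, we have $\sum_jp(i-j)h_j\asymp R(i)$, $\sum_jp(i-j)b(j)\lesssim b(i)$ and $\sum_jp(i-j)R(j)\lesssim R(i)$. For a large absolute $K$ the last term can be absorbed, which leaves
\[
R(i)\lesssim\omega^2\sum_jp(i-j)\Gamma_j+\rho(i).
\]
The lemma follows from \eqref{eq:bern} and $h_j\lesssim R(j)$. \hfill$\square$

\section{Proof of Lemma \ref{lem:count}}\label{app:count}

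Where $V''>0$, the best coordinatewise rule has slope greater than one, so a cluster rule can be improved by adding breakpoints. The total improvement cannot exceed $\Delta$, and this limits the contribution of the curved indices.

For each curved $j\in S$, choose a cell $Q_{i(j)}$ that contains a point of $J_j$ with $V''>1/k_j$. Let $S^*$ be the set of indices $i(j)$ so obtained. If $i=i(j)$, then
\begin{equation}\label{eq:witness}
k_j\asymp k_i,\qquad|j-i|\lesssim k_i,\qquad b(j)\lesssim k_i^2\,b(i).
\end{equation}
In particular, each $i\in S^*$ arises from $O(k_i)$ indices $j$. On $Q_i$ we have $f\ge b$. Hence $f\asymp b(i)e^{k_i}$ there, and by \eqref{eq:deriv} both $|V'|$ and $|V'''|$ are at most an absolute constant $C_3$.

Let $t\in\cC_L$ attain $\Or_L$, and put $q(v)=\omega^{-1}[v/\omega-t(v/\omega)]$. Then $\bt-t(\by)=\omega q(\bv)-\bw$, and $q$ is nondecreasing on each of its pieces. Let $n_i$ be the number of breakpoints of $q$ in $Q_i$, so that $\sum_in_i<L$. We claim that
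\begin{equation}\label{eq:budget}
\sum_{i\in S^*}\frac{b(i)e^{k_i}}{k_i^5(n_i+1)^3}\lesssim\beta H .
\end{equation}

Let $i\in S^*$. Since $V'''$ is bounded, $Q_i$ contains an interval of length $\asymp1/(k_i(n_i+1))$ on which $q$ is affine and $V''\gtrsim1/k_i$. There $(V'+q)'\gtrsim1/k_i$. So on one of its outer thirds $I_i$, and for some sign $\varsigma_i$,
\[
\varsigma_i(V'+q)\ge a_i:=\frac c{k_i^2(n_i+1)},
\]
where we may take $a_i\le1$. Put $\gamma=\sum_{i\in S^*}\varsigma_ia_i\mathsf 1_{I_i}$ and $Z=\int\gamma^2f$. The left side of \eqref{eq:budget} is $O(Z)$. By \eqref{eq:norms}, $\norm\gamma_{\bt}^2\lesssim Z+H$.

Let $\bar q$ be $q$ clipped at level $C_3+1$. On $I_i$ we have $\varsigma_iq\ge-C_3$, so $\gamma q\ge\gamma\bar q$ and $\gamma(V'+\bar q)\ge\gamma^2$. Apply the two bounds in \eqref{eq:tests} to $\bar q\gamma$ and $\gamma$, respectively. This gives
\[
\ip{\bt-t(\by)}{\gamma(\bv)}\ge\omega\int\gamma(\bar q+V')f-C\omega\sqrt{H(Z+H)}\ge\omega Z-C\omega\sqrt{H(Z+H)} .
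\]
Either $Z\lesssim H$, or the right side is at least $\omega Z/2$ and $\norm{\gamma(\bv)}^2\lesssim Z$. In the second case, adding the best multiple of $y\mapsto\gamma(\omega y)$ to $t$ reduces the loss by at least $c\omega^2Z$. The resulting rule has at most $L+2|S^*|\le7M$ pieces, with unchanged slopes, so $\omega^2Z\lesssim\Delta$. In both cases $Z\lesssim\beta H$, which proves \eqref{eq:budget}.

We now split the sum in the lemma into three parts, writing $i=i(j)$ for curved $j$.

\emph{(i) $j$ is curved and $e^{k_i/2}\ge\beta(n_i+1)^3$.} By \eqref{eq:witness}, the indices $j$ attached to such an $i$ contribute at most a constant times
\[
k_i^6\,b(i)\lesssim\frac{b(i)e^{k_i/2}}{k_i^5}\le\frac1\beta\cdot\frac{b(i)e^{k_i}}{k_i^5(n_i+1)^3}.
\]
By \eqref{eq:budget}, the total is $O(H)$.

\emph{(ii) $j$ is not curved, or (i) fails and $n_i+1\le\beta$.} Either $\Gamma_j=1$ or $k_i\le8\log\beta$, so $\Gamma_j^3\lesssim\sqrt\beta$. By \eqref{eq:rho}, the total is at most $C\sqrt\beta\,(M\omega^2+M+x)\lesssim\sqrt\beta\,H$.

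\emph{(iii) $j$ is curved, (i) fails, and $n_i+1>\beta$.} Now $n_i\ge1$ and $k_i\le8\log(n_i+1)$. The sum of $\Gamma_j^3$ over the indices attached to $i$ is at most $Ck_i^4\lesssim n_i$. Hence $\omega^2\sum\Gamma_j^3\lesssim L\omega^2\le H$. Also $k_j\lesssim\min\{\log L,\omega^2\}$ and $\omega^2\le\Lambda(x)$, so $\Gamma_j^2\lesssim\min\{\lambda^2,\omega^2\}$. By \eqref{eq:rho},
\[
\sum\Gamma_j^2\rho(j)\lesssim\min\{\lambda^2,\omega^2\}(M+x)\le H+x\lambda^2 .
\]

The three parts add up to $O(W)$. \hfill$\square$

\end{document}
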